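\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

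\title{Near-critical dimers and the sine-Gordon model:\\
a short proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Mason and Rey proved that the centered height function of
near-critical dimers on Temperleyan isoradial graphs converges to a field whose
correlations are determinants built from a massive Dirac operator, and they
identified this field with the sine-Gordon model at the free fermion point. We
give a short proof, which uses no pointwise estimate on the inverse Kasteleyn
matrix and no discrete regularity theory. An exact energy identity shows that
this matrix factors through the embedding $H^1\subset L^2$. Weak convergence is
then enough to pass to the limit in every cumulant. Neither log-convexity of the
potential nor a flat piece of boundary is needed.
\end{abstract}

\tableofcontents

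\section{Introduction; main results}

\subsection{Background and overview}

In the dimer model one samples a perfect matching of a finite planar bipartite
graph, with probability proportional to the product of its edge weights.
Kasteleyn \cite{Kas} and Temperley and Fisher \cite{TF} found that the partition
function is a determinant. For \textbf{critical} weights and Temperleyan boundary
conditions, Kenyon \cite{Ken00,Ken01} showed that the height function converges
to a Gaussian free field. See \cite{Li,BLR} for more general graphs.

The model is \textbf{near-critical} when the weights differ from the critical ones
by a quantity of the order of the mesh $\eps$. Chhita \cite{Chh} found that the
limit is then not Gaussian, and Mason \cite{Mas} related it, in the full plane, to
the sine-Gordon model. Berestycki and Haunschmid-Sibitz \cite{BHS} let the
perturbation vary in space as the gradient $\alpha=\nabla V$ of a potential. They
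proved that a limit exists when $\Delta V+|\nabla V|^2\ge0$ (log-convexity), a
result extended to isoradial graphs by Rey \cite{Rey}. They conjectured that the
limit is a \textbf{sine-Gordon field at the free fermion point}. In the simplest
case this is a free field $\phi$ formally weighted by
$\exp\int\rho\cos(\sqrt{4\pi}\phi)$. Bauerschmidt and Webb \cite{BW}, in the plane,
and Park, Virtanen and Webb \cite{PVW}, in bounded domains, constructed its
correlations and expressed them through massive free fermions.

Berestycki, Mason and Rey \cite{BMR} then proved the following theorem. We state it
informally here; Theorems \ref{thm:moments} and \ref{thm:SG} are the precise
versions.

\begin{thm}\label{thm:intro}
Let $h_\eps$ be the centered height function of the near-critical dimer model with
potential $V$, on Temperleyan isoradial approximations of a bounded simply
connected domain $\Omega$. For $f\in C_c^\infty(\Omega)$, all moments of
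$(h_\eps,f)$ converge. The limits determine a unique law, and they are integrals
of determinants built from the inverse of a Dirac operator with mass $\nabla V$.
In the disc, for the potentials of Section \ref{ss:SG}, the limit has the
correlations of the sine-Gordon field.
\end{thm}

The proof in \cite{BMR} is the only one we know. It develops a theory of discrete
massive holomorphic functions, with Lipschitz and Beurling estimates and a Cauchy
formula. It uses this theory to find the asymptotics of the massive Green function
and two of its derivatives, and sums these along paths. The disc is reached through
the conformal covariance theorem of \cite{BHS}, and the moment problem is treated
separately. We replace all of these steps by three observations.

\begin{enumerate}
\item In a suitable gauge the Kasteleyn matrix $K$ is the difference of a primal
and a dual gradient, and the two are orthogonal. So $K^{-1}$ is bounded from $L^2$
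to $H^1$. Dirichlet energy is conformally invariant, so this bound can be moved to
the half-plane, whatever the shape of the boundary.
\item Cumulants of order at least three are, up to negligible errors, traces in
which the embedding $H^1\subset L^2$ occurs at least three times. This embedding
lies in the third Schatten class. Hence \emph{weak} convergence of $K^{-1}$ gives
convergence of the traces, with bounds that also solve the moment problem.
\item The variance involves a trace of only two factors. A commutator identity
turns it into a trace of three.
\end{enumerate}

Apart from textbook facts, the only result we quote is the theorem of \cite{PVW}.
As in \cite{BMR}, it serves only at the last step, to define the sine-Gordon
correlations and give their fermionic form. We use no lemma of \cite{BMR}. We also
do not reprove the pointwise asymptotics of $K^{-1}$ and of the height
correlations, which are intermediate results there.

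\paragraph{Relation to earlier work.}
The form of the limit is due to \cite{BMR}, where a Schatten class bound is used in
the continuum for the moment problem. Writing the Laplace transform of the height
as the determinant of a Kasteleyn matrix twisted by a $1$-form is the method of
Dub\'edat \cite{Dub}, who analyses it through precise kernel asymptotics. The
orthogonality in the first observation is the classical star--cycle decomposition
\cite{BLPS}, linked to dimers by Temperley's bijection \cite{KPW}. Energy methods
for difference equations go back to \cite{CFL}; our passage to the limit is the
usual one for finite volume schemes \cite{EGH}, and \cite{GJN} uses energy
estimates on related planar graphs. We handle the root by Lebesgue's classical
argument for functions that obey a maximum principle. The commutator computation is
in the spirit of Connes' quantized calculus \cite{Con}. The continuum equation and
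its parametrix belong to Vekua's theory \cite{Vek}. Section \ref{sec:SG} uses the
sign of $\bar\partial(\Psi^2)$, an idea from the Ising model (see \cite{Par}) that
also appears in the uniqueness lemma of \cite{BMR}.

\subsection{Isoradial setup}

We identify vectors with complex numbers, so that
$\langle z,z'\rangle=\Re(z\bar z')$ and $\nabla=2\bar\partial$. We write
$z^{(0)}=z$, $z^{(1)}=\bar z$, $\partial^{(0)}=\partial$,
$\partial^{(1)}=\bar\partial$, and $U_L=\{z\in\HH:|z|<L\}$.

Tile the plane by rhombi of side $\eps$, and call the two classes of vertices
primal and dual. A rhombus is named after its centre $w$. Its corners are
$x^-,y^-,x^+,y^+$ in counterclockwise order, with $x^\pm$ primal. The diagonals
$x^-x^+$ and $y^-y^+$ are the edges of the primal and dual graphs. The half-angle
$\theta_w$ at $x^\pm$ lies in $[\theta_0,\pi/2-\theta_0]$ for a fixed $\theta_0>0$.

Let $P_\eps$ be a closed polygon bounded by a simple cycle of dual edges. Let
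$\Gamma$, $\Gamma^*$ and $W$ be the sets of primal vertices, dual vertices and
rhombus centres in $P_\eps$. Fix a \textbf{root}
$b^*\in\Gamma^*\cap\partial P_\eps$. The Temperleyan graph $G$ has white vertices
$W$ and black vertices $B=\Gamma\cup\Gamma^*\setminus\{b^*\}$, and each $w$ is
joined to those of its corners that lie in $B$. Given numbers $\sigma_w>0$, the
edges $wy^\pm$ have weight $1$ and the edges $wx^\pm$ have weight
\[
c_w=\sigma_w\tan\theta_w .
\]
In \cite{BMR} the edge $wx^\mp$ has weight $e^{V(x^\pm)-V(x^\mp)}\tan\theta_w$ or,
on the square lattice, $e^{2(V(w)-V(x^\mp))}$. Multiplying the weights at each
primal vertex $x$ by $e^{2V(x)}$ does not change the law, and brings these to our
form with
\begin{equation}\label{eq:weights}
\sigma_w=e^{V(x^-)+V(x^+)}\qquad\text{or}\qquad\sigma_w=e^{2V(w)}.
\end{equation}

The centered height function $h_\eps$ is constant on the faces of $G$ and vanishes
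on the outer face. It increases by $1_e-\PP(e)$ when we cross an edge $e$ with its
black endpoint on our left, where $1_e$ indicates that $e$ is in the matching. (The
other convention changes $h_\eps$ into $-h_\eps$.) We put
$(h_\eps,f)=\int h_\eps f$.

Let $r=r_0\eps$, with $r_0>0$ small depending only on $\theta_0$. The open
$2r$-neighbourhood $\Omega_\eps$ of $P_\eps$ is then a Jordan domain. Fix a bounded
simply connected domain $\Omega$ with a marked prime end $\beta^*$, and a conformal
map $g:\Omega\to\HH$ with $g(\beta^*)=\infty$.

\begin{assumption}[Domain]\label{as:domain}
There are conformal maps $g_\eps$ of $\Omega_\eps$ onto $\HH$ such that
$g_\eps\to g$ locally uniformly in $\Omega$ and $g_\eps(b^*)\to\infty$.
\end{assumption}

This is Carath\'eodory convergence of marked domains \cite{Pom}. It holds for the
approximations of \cite{BMR} with a straight boundary near the root, since short
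crosscuts then separate $b^*$ from the bulk. By Rad\'o's theorem it also holds
whenever the boundary curves, started at the root, converge uniformly.

\begin{assumption}[Weights]\label{as:weights}
There is a continuous $V:\Omega\to\RR$ such that $\sigma_w=e^{2V(w)}+o(1)$
uniformly on compact subsets of $\Omega$. The $\sigma_w$ are bounded above. For
each $L$ they are bounded away from $0$ on $\{w:|g_\eps(w)|\le L\}$. Both bounds
are uniform in small $\eps$.
\end{assumption}

The weights \eqref{eq:weights} satisfy this if $\Gamma\subset\Omega$ and $V$ is
continuous near $\bar\Omega$. The assumption also lets $V$ tend to $-\infty$ at the
root, which is needed in Section \ref{ss:SG}. Both assumptions are in force
throughout.

\subsection{The Dirac operator in the continuum}

We use $g$ as a coordinate, and keep the same letter for an object on $\Omega$ and
its image on $\HH$. Functions are transported by composition, a vector field $\xi$
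as the $1$-form $\langle\xi,\dd z\rangle$, and a test function $f$ as the measure
$f\,\dd^2z$. On $\HH$ the potential is bounded above, and bounded on each $U_L$.

For real functions $u,v$ put
\begin{equation}\label{eq:D}
\Psi=e^{V}u+\ii e^{-V}v,\qquad D\Psi=e^{V}\nabla u+\ii e^{-V}\nabla v .
\end{equation}
The real-linear operator $D$ commutes with the change of coordinates. Where $V$ is
Lipschitz, $D\Psi=2\bar\partial\Psi-\alpha\bar\Psi$ with $\alpha=\nabla V$.

\begin{defn}
We call $\Psi$, or the pair $(u,v)$, \textbf{admissible} if $u,v\in H^1(U_L)$ for
every $L$, the trace of $u$ on $\RR$ vanishes, and
$\int_\HH\big(|\nabla v|^2+v^2/(1+|z|^2)\big)<\infty$.
\end{defn}

The last condition excludes nonzero constants. It expresses that $v$ vanishes at
the root.

\begin{prop}\label{prop:inverse}
\begin{enumerate}
\item[(i)] For each $\xi\in L^2(\HH;\CC)$ with bounded support there is exactly one
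admissible $\Psi=:\cR\xi$ with $D\Psi=\xi$. For each $L$, the map
$\xi\mapsto(u,v)$ is bounded from $L^2(U_L)$ to $H^1(U_L)^2$.
\item[(ii)] Let $I\subset\RR$ be open, and suppose $V$ is locally Lipschitz on
$\HH_I=\HH\cup I$. There are functions $R_{ss'}$ on $\HH_I^2$, for
$s,s'\in\{0,1\}$, which are continuous off the diagonal and $O(1/|z-z'|)$ on
compact sets, such that
\[
(\cR\xi)^{(s)}(z)=\sum_{s'}\int R_{ss'}(z,z')\,\xi^{(s')}(z')\,\dd^2z'
\]
for $\xi$ with compact support in $\HH_I$.
\end{enumerate}
\end{prop}

Put $F_s=\ii R_{s0}$. In the first variable, these functions solve
\[
\bar\partial F_0=\tfrac{\alpha}{2}F_1+\tfrac{\ii}{2}\delta_{z'},\qquad
\partial F_1=\tfrac{\bar\alpha}{2}F_0,\qquad F_1=-F_0\ \text{ on the boundary}.
\]
This is the problem $\mathrm{BV}_1$ of \cite{BMR}. The solution used there has
finite energy away from its pole and vanishes at the root, so by (i) it is ours.
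For $\bs\in\{0,1\}^n$ and distinct points define, with $s_j+s_k$ taken mod $2$,
\begin{equation}\label{eq:V}
\cV^{(\bs)}(z_1,\dots,z_n)
=\det_{j\ne k}\big[F^{(s_k)}_{s_j+s_k}(z_j,z_k)\big]
=\prod_{j}\ii^{(s_j)}\cdot\det_{j\ne k}\big[R_{s_js_k}(z_j,z_k)\big].
\end{equation}
Here $\det_{j\ne k}$ means that the diagonal entries are set to zero. The last
determinant is a correlation of free fermions with complex mass $\alpha$, the
Coleman form of the sine-Gordon model. To return to $\Omega$, evaluate
$\cV^{(\bs)}$ at the points $g(z_j)$ and multiply by $\prod_jg'(z_j)^{(s_j)}$.
Splitting each factor into square roots, one for the row and one for the column,
gives the gauge of \cite{BMR} with mass $\tilde\alpha=e^{\ii\arg g'}\alpha$.

\subsection{Scaling limit of the moments}

\begin{thm}\label{thm:moments}
Let $f\in C_c^\infty(\Omega)$ be real.
\begin{enumerate}
\item[(i)] For every $n$, $\EE[(h_\eps,f)^n]$ converges to a limit $m_n(f)$ that
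depends only on $\Omega,\beta^*,V,f$, and $|m_n(f)|\le C_f^n\,n!$. Hence the
$m_n(f)$ determine a unique law, and $(h_\eps,f)$ converges to it.
\item[(ii)] Suppose $V$ is locally Lipschitz on $\HH_I$ for a nonempty open
$I\subset\RR$. Then the limiting correlations of
$\partial^{(s_1)}h_\eps,\dots,\partial^{(s_n)}h_\eps$, for test functions with
disjoint supports, have the kernel $\cV^{(\bs)}$. Moreover
\begin{equation}\label{eq:main}
m_n(f)=\int H_n(\zeta_1,\dots,\zeta_n)\prod_jf(\zeta_j)\,\dd^2\zeta_j,\qquad
H_n=\sum_{\bs}\int_{\gamma_1}\!\!\cdots\!\int_{\gamma_n}
\cV^{(\bs)}\prod_j\dd z_j^{(s_j)},
\end{equation}
where the $\gamma_j$ are disjoint smooth paths in $\HH_I$ from $I$ to the
$\zeta_j$. The function $H_n$ does not depend on the paths and is locally
integrable.
\end{enumerate}
\end{thm}

The hypothesis of (ii) holds if $V\in C^1(\bar\Omega)$ and $\partial\Omega$
contains a free analytic arc. This covers the domains of \cite{BMR}: those with a
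straight piece of boundary, and their images by maps that are conformal in a
neighbourhood.

\subsection{Identification with the sine-Gordon field}\label{ss:SG}

Let $\Omega=\DD$. For real $\rho\in C_c^\infty(\DD)$, let $\cS^{(\bs)}_\rho$ be the
correlation $\langle\prod_j\partial^{(s_j)}\phi(z_j)\rangle$ at distinct points of
the sine-Gordon field constructed in \cite{PVW}, with $\beta=4\pi$, coupling $\rho$
and zero boundary values. As in \cite{BMR}, consider
\begin{equation}\label{eq:example}
V=\varphi(\Im g),\qquad
\rho=\frac{\ii\tilde\alpha}{\pi}=-\frac1\pi\,|g'|\,\varphi'(\Im g).
\end{equation}
We assume that $\varphi$ is smooth on $(0,\infty)$ and $C^1$ up to $0$, and that
$\varphi'\le0$. Since $\rho$ need not have compact support, we follow \cite{BMR}
and truncate it. Take $\rho_N\in C_c^\infty(\DD)$ with $0\le\rho_N\le\rho$, equal
to $\rho$ on any given compact set for large $N$.

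\begin{thm}\label{thm:SG}
For the potential \eqref{eq:example}, the limit
$\cS^{(\bs)}_\rho=\lim_N\cS^{(\bs)}_{\rho_N}$ exists at distinct points, and
\[
\cV^{(\bs)}=\lambda^n\,\cS^{(\bs)}_\rho,\qquad\lambda=-1/\sqrt\pi .
\]
\end{thm}

Theorem \ref{thm:moments} applies to this potential, with $I=\RR$. Indeed, extend
$V$ by $\varphi(0)$ outside $\DD$ and let the boundary curves converge uniformly.
Then the set $\{w:|g_\eps(w)|\le L\}$ stays away from $\beta^*$, so the weights
\eqref{eq:weights} satisfy Assumption \ref{as:weights}. Together, the two theorems
give Theorem \ref{thm:intro}.

\begin{remark}
In \cite{BMR} one asks that $\varphi'<0$ and $(e^\varphi)''>0$. Our regularity of
$\varphi$ at $0$ reflects their standing assumption of smoothness up to the
boundary. The normalisation $g(\beta^*)=\infty$ is left implicit there. The values
of $\lambda$ and $\rho$ printed in \cite{BMR} differ from ours by numerical factors.
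Ours are computed from Theorem \ref{thm:PVW} below, and for $V=0$ they give
Kenyon's constant $1/\sqrt\pi$.
\end{remark}

\section{Energy estimates for the Kasteleyn matrix}

From now on $\eps$ is small, and constants do not depend on it. We write
$\|\cdot\|$ for the norm of $\ell^2$ or $L^2$.

\subsection{Kasteleyn matrix, energy identity}

Write a function on $B$ as a pair $(u,v)$. Here $u$ is defined on $\Gamma$ and is
$0$ at all other primal vertices, while $v$ is defined on $\Gamma^*$ and
$v(b^*)=0$. Put $du(w)=u(x^+)-u(x^-)$ and $dv(w)=v(y^+)-v(y^-)$, and define
$K:\RR^B\to\RR^W$ by
\[
K(u,v)=c^{1/2}\,du-c^{-1/2}\,dv .
\]
This is a Kasteleyn matrix for our model. It is square by Euler's formula, and
$|K(w,b)|$ is the weight of $wb$ times $c_w^{-1/2}$. To check the signs, note that
exchanging the labels $\pm$ in a rhombus only changes the sign of a row. Every
bounded face of $G$ is a quadrilateral $x,w,y,w'$. Take $x=x^-$ in both rhombi. Then
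$y$ is $y^+$ in one and $y^-$ in the other, so the product of the four entries is
negative, which is Kasteleyn's condition.

The increments of any function on $\Gamma^*$ sum to zero around each $x\in\Gamma$.
Therefore $\sum_wdu\,dv=0$, even if $v(b^*)\neq0$, and
\begin{equation}\label{eq:energy}
\|K(u,v)\|^2=\sum_wc_w\,du(w)^2+\sum_wc_w^{-1}dv(w)^2 .
\end{equation}
In particular $K$ is invertible.

\begin{lemma}\label{lem:paths}
Let $K(u,v)=\omega\neq0$, and let $\Sigma$ be the set of dual corners of rhombi in
the support of $\omega$. Then $b^*$ is joined to $\Sigma$ by a dual path in
$P_\eps$ on which $v\ge0$, and by one on which $v\le0$.
\end{lemma}

\begin{proof}
Let $y\in\Gamma^*\setminus\Sigma$, possibly $y=b^*$. Pairing the equation with
$c^{-1/2}d1_y$ shows that $v(y)$ is a weighted average of its neighbours. Suppose
the component of $b^*$ in $\{v\ge0\}$ avoids $\Sigma$. At a point where $v$ is
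maximal on this component, no neighbour has a larger value, so all neighbours have
the same value. The component is then all of $\Gamma^*$, a contradiction. The same
applies to $-v$.
\end{proof}

\subsection{Transfer to the half-plane}

Let $N_w$ be the $r$-neighbourhood of the part of the two diagonals of $w$ that
lies in $P_\eps$. The number $\ell_w=\eps|g_\eps'(w)|$ is the mesh seen in the
half-plane.

\begin{lemma}\label{lem:koebe}
We have $|g'_\eps|\asymp\ell_w/\eps$ on $N_w$. For each $L$, over those $w$ for
which $g_\eps(N_w)$ meets $U_L$,
\[
\max\ell_w\to0,\qquad\sum\ell_w^2\le C_L,\qquad
\text{and hence}\quad\sum\ell_w^3\to0 .
\]
\end{lemma}

\begin{proof}
The set $N_w$ is connected, has diameter $O(\eps)$, and is at distance at least $r$
from $\partial\Omega_\eps$. Koebe's distortion theorem gives the first claim, and
his one-quarter theorem gives $\ell_w\le C\,\Im g_\eps$ on $N_w$. So if
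$g_\eps(N_w)$ meets $U_L$ at height at most $t$, then $\ell_w\le Ct$. If it meets
$U_L$ at a greater height, then $\ell_w\le C_t\eps$, because
$g_\eps^{-1}\to g^{-1}$ locally uniformly. Thus $\max\ell_w\to0$. Finally the discs
$B(w,r)$ are disjoint, and their images lie in $U_{L+1}$ and have area
$\asymp\ell_w^2$.
\end{proof}

Extend $u$ as a constant on each dual face and $v$ as a constant on each primal
face, and convolve with a standard mollifier of radius $r$. For small $r_0$, the
$3r$-neighbourhood of $P_\eps$ is covered by the primal faces centred in
$\Gamma^*$, and meets only primal edges with midpoint in $W$. We therefore obtain
smooth functions $\hat u,\hat v$ on $\Omega_\eps$. They have the following
properties, where $e_w$ is the unit vector from $x^-$ to $x^+$.
\begin{enumerate}
\item[(a)] $\hat u$ has compact support. For $x\in\Gamma$ and $y\in\Gamma^*$ we
have $\hat u=u(x)$ on $B(x,r)$ and $\hat v=v(y)$ on $B(y,r)$. On a dual edge,
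$\hat v$ lies between its values at the endpoints.
\item[(b)] $\nabla\hat u$ and $\ii\nabla\hat v$ are the mollifications of
\[
\sum_wdu(w)\,e_w\,\mathrm{length}|_{y^-y^+}\qquad\text{and}\qquad
-\sum_wdv(w)\,e_w\,\mathrm{length}|_{x^-x^+}.
\]
The mollified terms have bounded overlap, and $L^2$ norms $O(|du(w)|)$ and
$O(|dv(w)|)$. Those of the first sum are supported in the sets $N_w$.
\end{enumerate}
We also regard $\hat u,\hat v$ as functions on $\HH$, by means of $g_\eps$.

\begin{lemma}\label{lem:apriori}
Fix $L<L'$. If $K(u,v)=\omega$ is supported in $\{w:|g_\eps(w)|\le L\}$, then for
small $\eps$,
\[
\|\hat u\|_{H^1(U_{L'})}\le C_{L'}\|\omega\|,\qquad
\int_\HH|\nabla\hat v|^2+\int_{U_{L'}}\frac{\hat v^2}{1+|z|^2}\le C_L\|\omega\|^2 .
\]
\end{lemma}

\begin{proof}
The Dirichlet integral is conformally invariant. So (b), \eqref{eq:energy} and the
upper bound on $\sigma$ give the bound on $\nabla\hat v$. By Lemma \ref{lem:koebe},
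only rhombi with $|g_\eps(w)|\le L'+1$ contribute to $\nabla\hat u$ on $U_{L'}$, and
there $\sigma$ is bounded below. This bounds $\nabla\hat u$, and Poincar\'e's
inequality bounds $\hat u$, which vanishes on $\RR$.

Let $L+1<t<|g_\eps(b^*)|$. The images of both paths of Lemma \ref{lem:paths} cross
the semicircle $|z|=t$. By (a), $\hat v$ has a zero on this semicircle, so
\[
\int_{|z|=t}\hat v^2\le\pi^2t^2\int_{|z|=t}|\nabla\hat v|^2 .
\]
Divide by $t^2$ and integrate in $t$, recalling that $g_\eps(b^*)\to\infty$. This
bounds the last integral in the statement outside $U_{L+1}$. Poincar\'e's
inequality in $U_{L+2}$ bounds the rest.
\end{proof}

\subsection{Weak convergence of the inverse Kasteleyn matrix}

We first prove uniqueness in Proposition \ref{prop:inverse}(i). If $\psi\in H^1$
has bounded support and zero trace, and $v\in H^1(U_L)$ for all $L$, then
integration by parts gives
\begin{equation}\label{eq:orth}
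\int_\HH\langle\nabla\psi,\ii\nabla v\rangle=0 .
\end{equation}
Let $(u,v)$ be admissible with $e^{2V}\nabla u=-\ii\nabla v$. Let $\chi_L$ be a
cutoff equal to $1$ on $U_L$ and to $0$ outside $U_{2L}$, with
$|\nabla\chi_L|\le C/L$. Taking $\psi=\chi_L\arctan u$ gives
\[
\int\chi_L\,e^{2V}\frac{|\nabla u|^2}{1+u^2}
=\int\arctan u\,\langle\nabla\chi_L,\ii\nabla v\rangle
\le C\Big(\int_{|z|>L}|\nabla v|^2\Big)^{1/2}\longrightarrow0 .
\]
So $u=0$. Then $v$ is constant, hence zero.

Put $\mu_w=|x^+-x^-|\,|y^+-y^-|$. Since $\tan\theta_w=|y^+-y^-|/|x^+-x^-|$,
\begin{equation}\label{eq:Kmu}
K(u,v)(w)=\mu_w^{1/2}\Big(\sigma_w^{1/2}\frac{du(w)}{|x^+-x^-|}
-\sigma_w^{-1/2}\frac{dv(w)}{|y^+-y^-|}\Big).
\end{equation}

\begin{lemma}\label{lem:weak}
Let $\xi\in C_c(\Omega;\CC)$. Let $\omega_\eps$ be supported in a fixed compact
subset of $\Omega$, with
$\omega_\eps(w)=\mu_w^{1/2}(\langle\xi(w),e_w\rangle+o(1))$ uniformly. Put
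$(u_\eps,v_\eps)=K^{-1}\omega_\eps$. Then $\|\omega_\eps\|\to\|\xi\|$, and
$(\hat u_\eps,\hat v_\eps)$ converges weakly in every $H^1(U_L)^2$ to an admissible
solution of $D\Psi=\xi$.
\end{lemma}

\begin{proof}
Apply the gradient formula in (b) to a linear function $u$. Its extension converges
uniformly, so the gradients converge as distributions. The measures
$\sum_w\mu_w\,e_w\otimes e_w\,\delta_w$ have locally bounded mass, so it follows
that they converge vaguely to $\mathrm{Id}\,\dd^2z$. Hence
$\|\omega_\eps\|\to\|\xi\|$ and, for $Y\in C_c^\infty(\Omega;\CC)$,
\[
\sum_w\mu_w^{1/2}\omega_\eps(w)\langle Y(w),e_w\rangle\to\int\langle\xi,Y\rangle .
\]
By \eqref{eq:Kmu} and (b), the left side equals
\[
\int_\Omega\big\langle e^V\nabla\hat u_\eps+\ii e^{-V}\nabla\hat v_\eps,Y\big\rangle
+o(\eps)\sum\big(|du_\eps|+|dv_\eps|\big),
\]
where the sum has $O(\eps^{-2})$ terms, all near $\supp Y$. The error is $o(1)$ by
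Cauchy--Schwarz and \eqref{eq:energy}. By Lemma \ref{lem:apriori}, weak
subsequential limits on $\HH$ exist and are admissible. Since $g_\eps\to g$, they
solve $D\Psi=\xi$. By uniqueness the whole family converges.
\end{proof}

Lemmas \ref{lem:weak} and \ref{lem:apriori} give existence and the bound in
Proposition \ref{prop:inverse}(i) for $\xi\in C_c$. The general case follows by
density. Also, if $p$ is smooth and real with bounded support, then $p\Psi$ is
admissible whenever $\Psi$ is, and $D(p\Psi)=pD\Psi+(\nabla p)\Psi$. By uniqueness,
\begin{equation}\label{eq:comm}
p\cR-\cR p=\cR\,(\nabla p)\,\cR .
\end{equation}
Here and below a function also denotes the operator of multiplication by it.

\subsection{The limiting kernel (proof of Proposition \ref{prop:inverse}(ii))}
\label{ss:kernel}

This step takes place entirely in the continuum. For $V=0$ the inverse is
\[
\cR_0\xi(z)=\frac1{2\pi}\int_\HH\Big(\frac{\xi(z')}{z-z'}
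-\frac{\overline{\xi(z')}}{z-\overline{z'}}\Big)\dd^2z' ,
\]
and its kernel is $O(1/|z-z'|)$. For a real cutoff $\chi\in C_c^\infty(\HH_I)$,
define the bounded operators
$J^\pm_\chi\Psi=(\nabla\chi)\Psi\pm\chi\alpha\bar\Psi$. Compute
$2\bar\partial(\chi\cR\xi)$ and $D(\chi\cR_0\xi)$, and use uniqueness. This gives
\[
\chi\cR=\cR_0\chi+\cR_0J^+_\chi\cR,\qquad
\cR\chi=\chi\cR_0-\cR J^-_\chi\cR_0 .
\]
Apply each identity once more, with a cutoff $\chi'$ equal to $1$ on $\supp\chi$.
We get $\chi\cR=\Pi'+Z'\cR$ and $\cR\chi=\Pi+\cR Z$, where
\begin{align*}
\Pi'&=\cR_0\chi+\cR_0J^+_\chi\cR_0\chi', & Z'&=\cR_0J^+_\chi\cR_0J^+_{\chi'},\\
\Pi&=\chi\cR_0-\chi'\cR_0J^-_\chi\cR_0, & Z&=J^-_{\chi'}\cR_0J^-_\chi\cR_0 .
\end{align*}
Thus $\chi\cR\chi=\chi\Pi+\Pi'Z+Z'\cR Z$. The kernel of $\cR_0J^\pm_\chi\cR_0$ is
continuous off the diagonal and $O(1+|\log|z-z'||)$. Products with three or more
factors $\cR_0$ have continuous kernels. The maps $z\mapsto Z'(z,\cdot)$ and
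$z'\mapsto Z(\cdot,z')$ are continuous into $L^2$, so by part (i) the kernel of
$Z'\cR Z$ is continuous. This proves (ii).\qed

\medskip
We record a consequence for Section \ref{sec:SG}. For $z'\in\HH$ and
$\xi_0\in\CC$, the function
\begin{equation}\label{eq:column}
\Psi=R_{00}(\cdot,z')\,\xi_0+R_{01}(\cdot,z')\,\bar\xi_0
\end{equation}
equals $(\Pi+\cR Z)(\xi_0\delta_{z'})$ if $\chi(z')=1$. So it solves
$D\Psi=\xi_0\delta_{z'}$, it differs from $\xi_0/(2\pi(z-z'))$ by at most a
logarithm near $z'$, and it becomes admissible once it is cut off near $z'$.

\section{Scaling limit of the height function}

\subsection{Convergence of traces}

We write $\|T\|_p$ for the Schatten norm, that is, the $\ell^p$ norm of the
singular values of $T$. It decreases in $p$ and satisfies H\"older's inequality
\cite[Chapter 2]{Sim}. In particular $|\Tr(TT')|\le\|T\|_3\|T'\|_{3/2}$, and
$|\Tr(T_1\cdots T_n)|\le\prod_j\|T_j\|_3$ for $n\ge3$.

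Fix $L$, as large as needed, and put $S=\{w:|g_\eps(w)|\le L+1\}$ and $U=U_{L+3}$.
For a function $a$ on the edges $wb$ of $G$ that vanishes unless $w\in S$, define
\[
K_a(w,b)=K(w,b)\,a(wb),\qquad T_a=K_aK^{-1}1_S .
\]
A \textbf{field} is a smooth vector field $A$ on $\bar\HH$ that vanishes for
$|z|\ge L$. We associate with it the edge function
\[
a(wb)=\int_{g_\eps([w,b])}\langle A,\dd z\rangle ,
\]
and write $T_A=T_a$. By Lemma \ref{lem:koebe}, $a$ vanishes unless $w\in S$, and
$|a(wb)|\le C\|A\|_\infty\ell_w$. In the continuum, we regard $A\cR$ as an operator
on the \emph{real} Hilbert space $L^2(U;\CC)$.

\begin{prop}\label{prop:traces}
\begin{enumerate}
\item[(i)] If $|a(wb)|\le\ell_w$ for all edges, then $\|T_a\|_3\le C$. If
$|a(wb)|\le\ell_w^2$ for all edges, then $\|T_a\|_{3/2}\to0$, uniformly in $a$.
\item[(ii)] For fields $A_1,\dots,A_n$ with $n\ge3$,
\[
\Tr(T_{A_1}\cdots T_{A_n})\to\Tr(A_1\cR\cdots A_n\cR).
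\]
The same holds if the fields depend on $\eps$ and converge uniformly to the $A_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\iota:H^1(U)^2\to L^2(U)^2$ be the inclusion. By Weyl's law for the Neumann
Laplacian of a half-disc, its $k$th singular value is $O(k^{-1/2})$. So
$\|\iota\|_3<\infty$.

Define $Q_\eps:\ell^2(W)\to H^1(U)^2$ by $Q_\eps\omega=(\hat u,\hat v)$, where
$(u,v)=K^{-1}1_S\omega$. It is uniformly bounded by Lemma \ref{lem:apriori}. For
$\psi=(\psi_1,\psi_2)\in L^2(U)^2$ and a black vertex $b$ adjacent to $S$, let
$E_\eps\psi(b)$ be the average over $B(b,r)$ of $\psi_1\circ g_\eps$ if $b$ is
primal, and of $\psi_2\circ g_\eps$ if $b$ is dual. By property (a),
\begin{equation}\label{eq:factor}
T_a=(K_aE_\eps)\,\iota\,Q_\eps .
\end{equation}
For $b$ adjacent to $w\in S$, Jensen's inequality and Lemma \ref{lem:koebe} give
\[
\ell_w^2\,|E_\eps\psi(b)|^2\le C\int_{g_\eps(B(b,r))}|\psi|^2 .
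\]
The discs are disjoint, degrees are bounded, and so are the entries of $K$ in the
rows $S$. Hence $K_aE_\eps$ is uniformly bounded when $|a|\le\ell$, and
$\|T_a\|_3\le C$. When $|a|\le\ell^2$ we have
$T_a=\mathrm{diag}(\ell1_S)\,T_{a/\ell}$, so
$\|T_a\|_{3/2}\le C(\sum_S\ell_w^3)^{1/3}\to0$. This proves (i).

In the continuum there is the same factorisation $A\cR=\Lambda_A\,\iota\,Q$, where
$Q\xi=(u,v)$ is given by Proposition \ref{prop:inverse}(i) and
$\Lambda_A\psi=A(e^V\psi_1+\ii e^{-V}\psi_2)$. Let $\psi\in C_c(U)^2$. Working in
$\Omega$, formula \eqref{eq:Kmu} gives, uniformly and with support in a fixed
compact set,
\begin{align*}
K_aE_\eps\psi(w)
&=\mu_w^{1/2}\big(e^V\psi_1\langle A,e_w\rangle
-e^{-V}\psi_2\langle A,\ii e_w\rangle+o(1)\big)\\
&=\mu_w^{1/2}\big(\langle\Lambda_A\psi,e_w\rangle+o(1)\big).
\end{align*}
By Lemma \ref{lem:weak} and density, the uniformly bounded operators
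$Q_\eps K_aE_\eps:L^2(U)^2\to H^1(U)^2$ converge weakly to $Q\Lambda_A$.

By \eqref{eq:factor} and cyclicity, the discrete trace in (ii) equals
$\Tr\prod_j(\iota\,Q_\eps K_{a_j}E_\eps)$, and the continuous one equals
$\Tr\prod_j(\iota\,Q\Lambda_{A_j})$. Replace $\iota$ by an operator $\iota'$ of
finite rank. Since $n\ge3$, this changes both traces by $O(\|\iota-\iota'\|_3)$,
uniformly in $\eps$, and we can make this as small as we like. After the
replacement the trace is a polynomial in finitely many matrix elements, so it
converges. The last sentence of (ii) follows from (i) and linearity.
\end{proof}

\subsection{Convergence of moments (proof of Theorem \ref{thm:moments}(i))}
\label{ss:moments}

For a field $A$ put $X_\eps(A)=\sum_ea(e)(1_e-\PP(e))$. Stokes' formula on each face
of $G$ gives the exact identity
\begin{equation}\label{eq:stokes}
X_\eps(A)=\int_\HH(h_\eps\circ g_\eps^{-1})\,\Div(\ii A).
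\end{equation}

\begin{prop}\label{prop:laplace}
Let $A_\eps\to A$ in $C^\infty$ be fields. Then, uniformly for complex $t$ near
$0$,
\begin{equation}\label{eq:laplace}
\log\EE\,e^{tX_\eps(A_\eps)}\longrightarrow\frac{t^2}2\kappa_2(A,A)
+\sum_{n\ge3}\frac{(-1)^{n-1}}n\,t^n\Tr\big[(A\cR)^n\big].
\end{equation}
Here $\kappa_2(A,A')=\lim\Cov(X_\eps(A),X_\eps(A'))$ is given by
\begin{equation}\label{eq:kappa2}
\kappa_2(A,A')=\sum_{k=1,2}\Tr\big(A\cR\,(\nabla p_k)\cR\,(\nabla q_k)\cR\big),
\end{equation}
where $p_1+\ii p_2=A'$, and $q_1,q_2$ are smooth real functions with bounded
support such that $q_1+\ii q_2=z$ near $\supp A'$.
\end{prop}

\begin{proof}
By Kasteleyn's theorem, all matchings contribute to $\det K$ with the same sign.
Hence
\[
\EE\,e^{t\sum_ea(e)1_e}=\frac{\det(K+K_{e^{ta}-1})}{\det K}=\det(1+T_{e^{ta}-1}).
\]
The terms of order one and two in $t$ give $\PP(wb)=K(w,b)K^{-1}(b,w)$ and
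\begin{equation}\label{eq:cov}
\Cov(X_\eps(A),X_\eps(A'))=\sum_ea(e)a'(e)\PP(e)-\Tr(T_aT_{a'}).
\end{equation}

\emph{Step 1: expansion.} Let $a$ be associated with $A_\eps$, and write
$T_{e^{ta}-1}=tT_a+T'$. By Proposition \ref{prop:traces}(i), $\|T'\|_{3/2}\to0$
uniformly for $|t|\le1$, and $\|tT_a\|_3\le1/4$ for small $|t|$. Expand
$\log\det(1+T)=\sum_n(-1)^{n-1}\Tr(T^n)/n$. Consider a product of $n\ge2$ factors
$tT_a$ or $T'$ in which $T'$ occurs. Its trace is at most $4^{1-n}\|T'\|_{3/2}$ in
modulus, and there are fewer than $2^n$ such products. Moreover
$\Tr T'=\frac{t^2}2\sum a^2\PP(e)+O(\sum_S\ell_w^3)$. Therefore
\[
\log\EE\,e^{tX_\eps(A_\eps)}=\frac{t^2}2\mathrm{Var}\,X_\eps(A_\eps)
+\sum_{n\ge3}\frac{(-1)^{n-1}}n\,t^n\Tr(T_a^n)+o(1).
\]
The series converges to that in \eqref{eq:laplace}, by Proposition
\ref{prop:traces}(ii) and dominated convergence.

\emph{Step 2: covariance.} Since $A'=p_1\nabla q_1+p_2\nabla q_2$, it suffices to
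treat $A'=p\nabla q$. Regard $p$ and $q$ as functions on the vertices of $G$, by
means of $g_\eps$. The commutator $[K,q]=Kq-qK$ has entries $K(w,b)(q(b)-q(w))$, so
it is exactly the matrix associated with the field $\nabla q$. Also
\[
a'(wb)=p(w)\,(q(b)-q(w))+O(\ell_w^2),
\]
and the same holds with $p(b)$ in place of $p(w)$. By Proposition
\ref{prop:traces}(i), we may therefore replace $K_{a'}$ by $p[K,q]$ in
$\Tr(T_aT_{a'})$, at a cost $o(1)$. Now use the identity
$K^{-1}[K,p]K^{-1}=pK^{-1}-K^{-1}p$, first for $p$ and then for $q$:
\begin{align*}
\Tr\big(K_aK^{-1}p[K,q]K^{-1}\big)
&=\Tr\big(K_a\,p\,K^{-1}[K,q]K^{-1}\big)-\Tr(T_aT_{\nabla p}T_{\nabla q})\\
&=\Tr\big(K_a\,p\,(qK^{-1}-K^{-1}q)\big)-\Tr(T_aT_{\nabla p}T_{\nabla q}).
\end{align*}
The first term on the last line is
\[
\sum_{wb}\PP(wb)\,a(wb)\,p(b)(q(b)-q(w))
=\sum_ea(e)a'(e)\PP(e)+O\Big(\sum_S\ell_w^3\Big).
\]
It cancels the first term of \eqref{eq:cov}. So the covariance is
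$\Tr(T_aT_{\nabla p}T_{\nabla q})+o(1)$, which converges by Proposition
\ref{prop:traces}(ii). All errors are uniform when the fields range over a bounded
set of $C^2$, so the fields may depend on $\eps$.
\end{proof}

It remains to write a test function as $\Div(\ii A)$. Fix $z_*\in\RR$, in $I$ when
$I$ is given, and a smooth probability density $\varrho$ on $\RR$ supported near
$0$. For $\zeta$ in a given compact subset of $\HH$, define
\[
\ii A^\zeta(z)=\varrho\Big(\arg\frac{z-\zeta}{z_*-\zeta}\Big)
\frac{z-\zeta}{|z-\zeta|^2},\qquad A_f=\int f(\zeta)A^\zeta\,\dd^2\zeta .
\]
The flow $\ii A^\zeta$ carries unit flux from $\zeta$ through a thin cone aimed at
$z_*$, so $\Div(\ii A_f)=f$. If $\supp\varrho$ is small, these cones meet $\bar\HH$
in a bounded set, and meet $\RR$ only near $z_*$. The change of variables
$\zeta\mapsto z-\zeta$ shows that $A_f$ is smooth and depends continuously on $f$
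in $C^\infty$.

Let $f\in C_c^\infty(\Omega)$, and let $f_\eps\,\dd^2z$ be the image of
$f\,\dd^2z$ under $g_\eps$. Then $f_\eps\to f$ in $C_c^\infty(\HH)$, and
$(h_\eps,f)=X_\eps(A_{f_\eps})$ by \eqref{eq:stokes}. By Proposition
\ref{prop:laplace}, $\EE\,e^{t(h_\eps,f)}$ converges uniformly on a complex disc
around $0$, and the limit is defined in the continuum. Cauchy's estimates give the
convergence of the moments and the bound $|m_n(f)|\le C_f^nn!$. Carleman's criterion
and the method of moments finish the proof.\qed

\subsection{Determinantal formula (proof of Theorem \ref{thm:moments}(ii))}

In this subsection all fields, and the functions $q_k$, have compact support in
$\HH_I$.

\emph{Step 1: traces are integrals.} Consider a kernel on a bounded set which is
$O(1/|z-z'|)$. Its part where $|z-z'|\asymp2^{-k}$ has Hilbert--Schmidt norm $O(1)$
and operator norm $O(2^{-k})$, hence norm $O(2^{-k/3})$ in $\|\cdot\|_3$. So the
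truncations to $|z-z'|>2^{-k}$ converge in $\|\cdot\|_3$. It follows that the trace
of a product of $n\ge3$ such operators is the cyclic integral of their kernels,
which converges absolutely.

The complexification of $A\cR$ has the matrix kernel $A^{(s)}(z)R_{ss'}(z,z')$.
Polarising \eqref{eq:laplace}, the limiting joint cumulant of
$X_\eps(A_1),\dots,X_\eps(A_n)$ is therefore, for $n\ge3$,
\begin{equation}\label{eq:kappan}
(-1)^{n-1}\sum_{\pi}\sum_{\bs}\int\prod_jA_j^{(s_j)}(z_j)\,
R_{s_js_{\pi(j)}}(z_j,z_{\pi(j)})\,\dd^2z_j ,
\end{equation}
where $\pi$ runs over the $n$-cycles. In \eqref{eq:kappa2} we integrate out the
middle variable by \eqref{eq:comm}, and find
\begin{equation}\label{eq:kappa2int}
\kappa_2(A,A')=\sum_{k,s,s'}\iint A^{(s)}(z)\,(p_k(z)-p_k(z'))\,
(\nabla q_k)^{(s')}(z')\,R_{ss'}(z,z')R_{s's}(z',z)\,\dd^2z\,\dd^2z' .
\end{equation}
If $A$ and $A'$ have disjoint supports, then $p_k(z)=0$ here, and we recover
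\eqref{eq:kappan} with $n=2$. Passing from cumulants to moments assembles the
cycles into permutations without fixed points. So, for fields with disjoint
supports,
\begin{equation}\label{eq:disjoint}
\lim\EE\prod_jX_\eps(A_j)
=\sum_{\bs}\int\cV^{(\bs)}(z_1,\dots,z_n)\prod_j(-\ii A_j(z_j))^{(s_j)}\,\dd^2z_j .
\end{equation}
For $A$ with compact support in $\HH$, \eqref{eq:stokes} says that $X_\eps(A)$ is
the sum over $s$ of $\partial^{(s)}(h_\eps\circ g_\eps^{-1})$ tested against
$(-\ii A)^{(s)}$. Separating the linear and antilinear parts in each $A_j$ proves
the claim about derivatives.

\emph{Step 2: the moments have a density.} We have
$|A^\zeta(z)|\le C/|z-\zeta|$ and $|\nabla A^\zeta(z)|\le C/|z-\zeta|^2$. Hence,
integrating over $\zeta$ in a compact set,
\[
\int|A^\zeta(z)|\,\dd^2\zeta\le C,\qquad
\int|A^\zeta(z)-A^\zeta(z')|\,\dd^2\zeta\le C|z-z'|^{1/2}.
\]
Substitute $A_j=A_{f_j}$ in \eqref{eq:kappan} and \eqref{eq:kappa2int}. By these
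bounds, the integrals converge absolutely in all the variables $z_j,\zeta_j$. By
Fubini's theorem each limiting cumulant has a locally integrable density. So there
is $\tilde H_n\in L^1_{\mathrm{loc}}(\HH^n)$ with
\[
\lim\EE\prod_j(h_\eps,f_j)=\int\tilde H_n\prod_jf_j(\zeta_j)\,\dd^2\zeta_j .
\]
By \eqref{eq:stokes}, this number also equals $\lim\EE\prod_jX_\eps(A_j)$ for
\emph{any} fields with $\Div(\ii A_j)=f_j$.

\emph{Step 3: computing the density.} Let $\gamma_1,\dots,\gamma_n$ be disjoint
paths from $I$ to $\zeta_1,\dots,\zeta_n$. Since $\cV^{(\bs)}$ is continuous, we may
assume by approximation that they leave $\RR$ transversally and do not return.
Prolong them slightly below $\RR$. Let $-\ii A_j$ be the restriction to $\bar\HH$
of the convolution of the measure $\dd z|_{\gamma_j}$ with a mollifier
$\varrho_t$ of small radius $t$. These fields have disjoint supports, and
$\Div(\ii A_j)=\varrho_t(\cdot-\zeta_j)$. By Step 2, the left side of
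\eqref{eq:disjoint} is a mollification of $\tilde H_n$ at
$(\zeta_1,\dots,\zeta_n)$. As $t\to0$, the right side tends to the path integral
$H_n$ in \eqref{eq:main}. So $H_n$ does not depend on the paths, and
$H_n=\tilde H_n$ almost everywhere by Lebesgue's differentiation theorem.\qed

\section{Identification with the sine-Gordon field}\label{sec:SG}

\subsection{The bosonization theorem}

We use the following case of \cite[Theorem 1.1]{PVW}. We have combined it with the
definition of the two-point fermion correlations $G_{ss'}$ and the Pfaffian rule
from that paper (Definition 6.4 and Proposition 6.16, in the numbering quoted by
\cite{BMR}). The determinant below is the square of their Pfaffian.

\begin{thm}[Park, Virtanen and Webb]\label{thm:PVW}
Let $\vartheta\in C_c^\infty(\DD)$ be real, and let $\tau$ be the counterclockwise
unit tangent of $\partial\DD$. There are kernels $G_{ss'}$, with
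$G_{11}=\overline{G_{00}}$ and $G_{10}=\overline{G_{01}}$, such that the following
holds. For $z'\in\DD$ and $\eta\in\CC$, the function
$f^{[\eta]}=\frac12(\bar\eta\,G_{00}(\cdot,z')+\eta\,G_{01}(\cdot,z'))$ is
continuous on $\bar\DD\setminus\{z'\}$ and satisfies
\[
\bar\partial f^{[\eta]}=-\ii\vartheta\,\overline{f^{[\eta]}}\ \text{ off }z',\qquad
f^{[\eta]}(z)=\frac{\bar\eta+o(1)}{z-z'}\ \text{ as }z\to z',\qquad
\overline{f^{[\eta]}}=\tau f^{[\eta]}\ \text{ on }\partial\DD .
\]
Moreover, at distinct points,
\begin{equation}\label{eq:PVW}
\prod_j\big(4\sqrt\pi\,\ii^{(s_j)}\big)\cdot
\cS^{(\bs)}_{-2\vartheta/\pi}(z_1,\dots,z_n)
=\det_{j\ne k}\big[G_{s_js_k}(z_j,z_k)\big].
\end{equation}
\end{thm}

\subsection{Removing the truncation (proof of Theorem \ref{thm:SG})}

In the half-plane, the potential \eqref{eq:example} has gradient $\alpha=\ii M$,
where $M=\varphi'(\Im z)\le0$ is bounded on each $U_L$. Let $\Phi=g^{-1}$ and
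$M_N=-\pi|\Phi'|\,\rho_N\circ\Phi$. Then $M\le M_N\le0$, the function $M_N$ has
compact support, and $M_N=M$ on any given compact set for large $N$.

\begin{lemma}\label{lem:trunc}
Let $\xi\in L^2$ have compact support in $\HH$. Suppose that
$\Theta_N\in H^1_{\mathrm{loc}}(\HH)$ solves
$2\bar\partial\Theta_N=\ii M_N\bar\Theta_N+\xi$, is continuous up to $\RR$ with
$\Re\Theta_N=0$ there, and is $O(1/|z|)$ at infinity. Then $\Theta_N\to\cR\xi$
weakly in every $H^1(U_L)$.
\end{lemma}

\begin{proof}
By reflection, $\Theta_N$ is holomorphic across $\RR$. The function
$\Theta_N^21_\HH$ is $O(|z|^{-2})$ at infinity, and its $\bar\partial$ derivative is
the finite measure
\[
\nu=\big(\ii M_N|\Theta_N|^2+\xi\Theta_N\big)\dd^2z
-\tfrac{\ii}2|\Theta_N|^2\,\dd x|_\RR .
\]
Hence $\nu(\CC)=0$ and $\Theta_N^21_\HH=\frac1{\pi z}*\nu$. The first and last terms
of $\nu$ are both $-\ii$ times a positive measure, so $\nu(\CC)=0$ gives
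$|\nu|(\CC)\le2\int|\xi\Theta_N|$. Therefore
\[
\int_{U_L}|\Theta_N|^2\le2L\,|\nu|(\CC)
\le4L\,\|\xi\|\,\|\Theta_N\|_{L^2(\supp\xi)} .
\]
Taking first an $L$ with $\supp\xi\subset U_L$ bounds the last norm. So
$\int_{U_L}|\Theta_N|^2\le CL$ for all $L$ and $N$.

By \eqref{eq:orth}, an admissible $\Psi$ with bounded support satisfies the
analogue of \eqref{eq:energy},
\[
\|D\Psi\|^2=\|e^V\nabla u\|^2+\|e^{-V}\nabla v\|^2 .
\]
With zero potential and $\Psi=\chi_L\Theta_N$, this bounds $\Theta_N$ in
$H^1(U_L)$. Let $\Theta=e^Vu+\ii e^{-V}v$ be a weak subsequential limit. Then
$D\Theta=\xi$, $u=0$ on $\RR$, and $\int_{U_L}|\Theta|^2\le CL$. The same identity,
with potential $V$ and $\Psi=\chi_L\Theta$, gives
$\|e^{-V}\nabla(\chi_Lv)\|\le\|\xi\|+CL^{-1/2}$. As $V$ is bounded above, we get
$\nabla v\in L^2(\HH)$ and $\int_{U_L}v^2\le CL$. So $\Theta$ is admissible, and
$\Theta=\cR\xi$.
\end{proof}

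\begin{proof}[Proof of Theorem \ref{thm:SG}]
Apply Theorem \ref{thm:PVW} with $\vartheta=-\pi\rho_N/2$. Move the kernels to
$\HH$ by setting
\[
G^N_{ss'}(z,z')=\big(\sqrt{\Phi'(z)}\big)^{(s)}\big(\sqrt{\Phi'(z')}\big)^{(s')}
G_{ss'}(\Phi(z),\Phi(z')).
\]
This multiplies the determinant in \eqref{eq:PVW} by $\prod_j\Phi'(z_j)^{(s_j)}$,
which is also how $\cV^{(\bs)}$ transforms. Fix $z'$ and $\eta$, and put
$\Psi_N=\frac\ii2(\bar\eta\,G^N_{00}+\eta\,G^N_{01})(\cdot,z')$. By the chain rule,
$2\bar\partial\Psi_N=\ii M_N\bar\Psi_N$ off $z'$, and
$\Psi_N=(\ii\bar\eta+o(1))/(z-z')$ near $z'$. Since $\tau=\Phi'/|\Phi'|$, we have
$\Re\Psi_N=0$ on $\RR$. Since $\Phi'=O(|z|^{-2})$, we have $\Psi_N=O(1/|z|)$ at
infinity.

Let $\Psi$ be the function \eqref{eq:column} with $\xi_0=2\pi\ii\bar\eta$; it has
the same pole. Take $\chi\in C_c^\infty(\HH)$ equal to $1$ near $z'$, and put
$\xi=-\Psi\nabla\chi$. Then $(1-\chi)\Psi=\cR\xi$. For large $N$, the function
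$\Theta_N=\Psi_N-\chi\Psi$ solves the equation of Lemma \ref{lem:trunc} off $z'$.
It is $o(1/|z-z'|)$, so it solves the equation across $z'$, and lies in
$H^1_{\mathrm{loc}}$ by elliptic regularity. The lemma gives
$\Psi_N-\Psi=\Theta_N-\cR\xi\to0$ weakly. On any given compact set, this difference
solves $D(\Psi_N-\Psi)=0$ for large $N$. By interior regularity it therefore tends
to zero locally uniformly.

Comparing the coefficients of $\bar\eta$ and $\eta$, we obtain
$G^N_{ss'}\to4\pi(-1)^{s+s'}R_{ss'}$. The signs cancel in the determinant. By
\eqref{eq:PVW}, the limit $\cS^{(\bs)}_\rho$ exists and, in half-plane coordinates,
\[
\prod_j\big(4\sqrt\pi\,\ii^{(s_j)}\big)\cdot\cS^{(\bs)}_\rho
=(4\pi)^n\det_{j\ne k}\big[R_{s_js_k}(z_j,z_k)\big].
\]
Since $(\ii^{(s)})^2=-1$, comparison with \eqref{eq:V} gives
$\cV^{(\bs)}=(-1/\sqrt\pi)^n\cS^{(\bs)}_\rho$.
\end{proof}

\end{document}
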